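\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Xm}{\mathfrak{X}_m}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
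\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Long-time behavior of a bulk--surface nonlocal Cahn--Hilliard system without the strict separation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short proofs of three theorems of Lv and Wu on the nonlocal Cahn--Hilliard equation with a nonlocal dynamic boundary condition and singular potentials: there is a connected global attractor, there is an exponential attractor, and every weak solution converges in $\cL^\infty$ to one equilibrium when the potentials are analytic. Both attractors are obtained from a single estimate for the difference of two solutions, and an averaging argument takes the place of short trajectories. Convergence follows from the finite-dimensional {\L}ojasiewicz inequality and one differential inequality for level sets. The strict separation property is not used. As a result, the growth conditions on the potentials can be dropped, and exponential attractors also exist in the limiting case $L=0$.
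\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$. This paper concerns the nonlocal Cahn--Hilliard equation
\begin{equation}\label{CH}
\begin{cases}
\partial_t\varphi=\Delta\mu,&\text{in }\Omega\times(0,+\infty),\\
\mu=a_\Omega\varphi-J\ast\varphi+F'(\varphi),&\text{in }\Omega\times(0,+\infty),
\end{cases}
\end{equation}
coupled with the dynamic boundary condition
\begin{equation}\label{BC}
\begin{cases}
\partial_t\psi=\Delta_\Gamma\theta-\partial_{\mathbf n}\mu,&\text{on }\Gamma\times(0,+\infty),\\
\theta=a_\Gamma\psi-K\circledast\psi+G'(\psi),&\text{on }\Gamma\times(0,+\infty),\\
L\partial_{\mathbf n}\mu=\theta-\mu,&\text{on }\Gamma\times(0,+\infty),
\end{cases}
\end{equation}
and the initial condition
\begin{equation}\label{IC}
(\varphi,\psi)|_{t=0}=(\varphi_0,\psi_0).
\end{equation}
The unknowns are the phase fields $\varphi,\psi$, with values in $[-1,1]$, and the chemical potentials $\mu,\theta$. The parameter $L\in[0,+\infty)$ is the inverse of the rate of exchange between bulk and surface. The nonlocal terms are
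\[
(J\ast\varphi)(x)=\int_\Omega J(x-y)\varphi(y)\dd y,\qquad
(K\circledast\psi)(x)=\int_\Gamma K(x-y)\psi(y)\dd S_y,
\]
and $a_\Omega=J\ast1$, $a_\Gamma=K\circledast1$. The derivatives of the potentials $F,G$ blow up at $\pm1$, as for the logarithmic potential.

The nonlocal Cahn--Hilliard equation goes back to Giacomin and Lebowitz \cite{GL}. The coupled system was introduced by Knopf and Signori \cite{KS}, and its well-posedness for singular potentials is due to Lv and Wu \cite{LW0}. In \cite[Theorems 2.1--2.3]{LW}, Lv and Wu went on to construct a global attractor for $L\geq0$, assuming $J\in L^2$ if $L=0$. For $L>0$ they also constructed an exponential attractor and proved convergence to equilibrium. The last two results rest on the \emph{strict separation property}: after any positive time, the solution stays at a positive distance from $\pm1$. This property is proved in \cite{LW0} by a De Giorgi iteration, for potentials $F,G$ that have the same convex part and satisfy growth conditions near $\pm1$. For the problem with a Neumann boundary condition, the route through separation is taken in \cite{GGG,Po}, building on \cite{GG}.

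We prove all three theorems starting only from the well-posedness of the problem. The extra hypotheses just mentioned, labelled (A5)--(A9) in \cite{LW}, are not needed.

\begin{itemize}
\item[(1)] \textbf{Global attractor.} We use the standard dual-norm estimate for the difference of two solutions (cf.\ \cite{GG,GGG,LW0}), but we measure the difference of their masses by its square root. In this metric the semigroup is Lipschitz continuous on the whole phase space, which is compact (Lemma \ref{diff}). The same estimate, applied to time shifts, gives the $\cH^1$ bound. The attractor is then a nested intersection of compact connected sets.

\item[(2)] \textbf{Exponential attractor.} The method of short trajectories \cite{MP}, used in \cite{GG,LW}, requires a bound for the time derivative of a difference of solutions. In \cite{LW} that bound comes from separation. For reaction--diffusion equations with a nonsmooth term, the control of differences is based on $L^1$ estimates \cite{SZ,PPZ}. We need no such bound. Given finitely many solutions, we average in time to find one instant at which half of them satisfy a smoothing estimate, and we count them at that instant (Lemma \ref{cover}). We have not found this step in the literature. The passage from the resulting covering property to an exponential attractor is classical \cite{EMZ,Pr,CS}; we include it because it is short.

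\item[(3)] \textbf{Convergence to equilibrium.} We follow the {\L}ojasiewicz--Simon approach \cite{Lo,Si}. For nonlocal energies, gradient inequalities were established in \cite{FIP,GGr}, and \cite{LW} applies the one in \cite{GGr} to separated states. Grasselli and Poiatti \cite{GP} showed for the local equation that separation at suitable times is enough, and they obtain it by a De Giorgi iteration; see also \cite{LP}. Here we approximate the kernels by polynomials and make a Lyapunov--Schmidt type reduction. This gives a gradient inequality that requires no separation at any time (Lemma \ref{LS}). To pass from $\cL^2$ to $\cL^\infty$ we use De Giorgi's truncations in the differential form of \cite[Chapter 2, Section 5]{LU}, with a primitive of the kind used in \cite{AL}. No iteration is involved (Lemma \ref{sup}).
\end{itemize}

The upper semicontinuity of the attractors as $L\to0$, a further result of \cite{LW}, is not discussed here.

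\medskip
\noindent\textbf{Outline of the paper.} Section 2 fixes the setting and states the theorems. Sections 3, 4 and 5 prove them in turn. The Appendix contains two elementary lemmas and the statement of the classical {\L}ojasiewicz inequality.

\section{Main Results}

\subsection{Notation and preliminaries}

We regard a pair $z=(z_\Omega,z_\Gamma)$ as one function on the disjoint union $X=\Omega\sqcup\Gamma$, which carries the volume measure on $\Omega$ and the surface measure on $\Gamma$. The measure of $A\subset X$ is $|A|$, and a constant $c$ stands for the pair $(c,c)$. Put
\[
\cL^q=L^q(\Omega)\times L^q(\Gamma),\qquad
\cH^s=H^s(\Omega)\times H^s(\Gamma),\qquad
\mathcal W^{1,q}=W^{1,q}(\Omega)\times W^{1,q}(\Gamma).
\]
The inner product and norm of $\cL^2$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $\overline z=|X|^{-1}\int_Xz$ and $\bP z=z-\overline z$.

For $L>0$ let $\cH^1_L=\cH^1$ and $\chi(L)=1/L$. For $L=0$ let $\cH^1_L=\{z\in\cH^1:z_\Omega|_\Gamma=z_\Gamma\}$ and $\chi(L)=0$. The embeddings $\cH^1_L\subset\cL^2\subset(\cH^1_L)'$ are dense and compact. The form
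\[
a_L(y,z)=\int_\Omega\nabla y_\Omega\cdot\nabla z_\Omega\dd x
+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma\dd S
+\chi(L)\int_\Gamma(y_\Omega-y_\Gamma)(z_\Omega-z_\Gamma)\dd S
\]
satisfies the Poincar\'e inequality \cite[Lemma A.1]{KL}
\begin{equation}\label{Poin}
\|\bP z\|_{\cH^1}^2\leq Ca_L(z,z),\qquad z\in\cH^1_L .
\end{equation}
Hence, for $v\in(\cH^1_L)'$ with $\langle v,1\rangle=0$, there is a unique $\mathfrak Sv\in\cH^1_L$ of mean zero such that $a_L(\mathfrak Sv,\cdot)=\langle v,\cdot\rangle$. On such $v$, the norm $\|v\|_*=a_L(\mathfrak Sv,\mathfrak Sv)^{1/2}$ is equivalent to the dual norm. We equip $\cL^2$ with the metric
\begin{equation}\label{rho}
\rho(u_1,u_2)=\Big(\|\bP(u_1-u_2)\|_*^2+|\overline{u}_1-\overline{u}_2|\Big)^{1/2}.
\end{equation}
Note that the last term is not squared. This metric induces the topology of $(\cH^1_L)'$, so closed bounded convex subsets of $\cL^2$ are $\rho$-compact.

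\subsection{Problem setting}

Write $F=\widehat\beta+\widehat\pi$ and $G=\widehat\beta_\Gamma+\widehat\pi_\Gamma$. We work under the basic assumptions of \cite{LW}.
\begin{description}
\item[(A1)] The kernels $J\in W^{1,1}(\mathbb R^d)$ and $K\in W^{2,r}(\mathbb R^d)$, $r>1$, are even and nonnegative. Moreover $a_\ast:=\inf_\Omega a_\Omega>0$ and $a_\circledast:=\inf_\Gamma a_\Gamma>0$.
\item[(A2)] The functions $\widehat\beta,\widehat\beta_\Gamma\in C([-1,1])\cap C^2(-1,1)$ vanish at $0$ together with their first derivatives. Their first derivatives tend to $\pm\infty$ at $\pm1$, and their second derivatives are at least $\alpha>0$.
\item[(A3)] The functions $\widehat\pi,\widehat\pi_\Gamma\in C^1(\mathbb R)$ have differentiable derivatives, with Lipschitz constants $\gamma_1<a_\ast+\frac{\alpha}{1+\alpha}$ and $\gamma_2<a_\circledast+\frac{\alpha}{1+\alpha}$, respectively.
\end{description}
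Fix $m\in[0,1)$. The phase space is
\[
\Xm=\{u=(\varphi,\psi)\in\cL^2:\ |u|\leq1\text{ a.e.},\ |\overline u|\leq m\},
\]
with the metric
\[
\mathbf d(u_1,u_2)=\|u_1-u_2\|+\|\widehat\beta(\varphi_1)-\widehat\beta(\varphi_2)\|_{L^1(\Omega)}
+\|\widehat\beta_\Gamma(\psi_1)-\widehat\beta_\Gamma(\psi_2)\|_{L^1(\Gamma)}.
\]
By (A2) this is the phase space of \cite{LW}, and every initial datum admitted there lies in some $\Xm$. Unless stated otherwise, constants $C$ depend only on $\Omega$, $L$, $m$, the kernels and the potentials.

Let $\bJ u=(J\ast\varphi,K\circledast\psi)$ and $a=\bJ1$. By Lemma \ref{kernel}, $\bJ$ is self-adjoint and compact on $\cL^2$, and it maps $\cL^2$ boundedly into $\cH^1$ and $\cL^\infty$ boundedly into $\mathcal W^{1,\infty}$. Define
\[
f(x,s)=\tfrac12a(x)s^2+
\begin{cases}F(s),&x\in\Omega,\\ G(s),&x\in\Gamma,\end{cases}
\qquad g=\partial_sf .
\]
We usually omit the argument $x$. The free energy and the chemical potential $\bmu=(\mu,\theta)$ are
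\[
E(u)=\int_Xf(u)-\frac12(\bJ u,u),\qquad \bmu(u)=g(u)-\bJ u .
\]
By (A1)--(A3),
\begin{equation}\label{mono}
\partial_sg\geq c_0:=\min\{a_\ast+\alpha-\gamma_1,\ a_\circledast+\alpha-\gamma_2\}>0,
\end{equation}
and $g(x,s)\to\pm\infty$ as $s\to\pm1$, uniformly in $x$. Let $b(x,\cdot):\mathbb R\to(-1,1)$ be the inverse of $g(x,\cdot)$. For $x,x'$ both in $\Omega$ or both on $\Gamma$, \eqref{mono} gives
\begin{equation}\label{bLip}
c_0|b(x,r)-b(x',r')|\leq|r-r'|+|a(x)-a(x')|.
\end{equation}
Also, $\|b(w)\|_{\cL^\infty}<1$ whenever $w\in\cL^\infty$.

Call $u\in\Xm$ \emph{admissible} if $|u|<1$ a.e.\ and $\bmu(u)\in\cL^2$. Since $f$ is convex in $s$,
\begin{equation}\label{convex}
E(z)\geq E(u)+(\bmu(u),z-u)-C\|z-u\|^2\qquad\text{for $u$ admissible and }|z|\leq1 .
\end{equation}
The energy is bounded on $\{|z|\leq1\}$. Taking $z=\pm1$ and writing $\bmu=\bmu(u)$, we get $|X|\,\overline{\bmu}\,(\pm1-\overline u)\leq C+(\bP\bmu,u)$. As $|\overline u|\leq m<1$, it follows that
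\begin{equation}\label{mean}
|\overline{\bmu}|\leq C(1+\|\bP\bmu\|).
\end{equation}

\begin{definition}\label{weak}
A \emph{weak solution} of \eqref{CH}--\eqref{IC} with datum $u_0=(\varphi_0,\psi_0)$ is a function $u$ such that $u(0)=u_0$, $|u|<1$ a.e.,
\[
u\in H^1(0,T;(\cH^1_L)')\cap L^2(0,T;\cH^1),\qquad \bmu:=\bmu(u)\in L^2(0,T;\cH^1_L)\qquad\text{for all }T>0,
\]
and
\begin{align}
&\langle\partial_tu,z\rangle+a_L(\bmu,z)=0&&\text{for all $z\in\cH^1_L$ and a.e. }t>0,\label{eq}\\
&E(u(t))+\int_0^tD(s)^2\dd s=E(u_0)&&\text{for all }t\geq0,\label{energy}
\end{align}
where $D:=a_L(\bmu,\bmu)^{1/2}$.
\end{definition}

The only result on the evolution problem that we quote is the one needed to define the dynamical system.

\begin{proposition}[\cite{LW0}; recalled in {\cite[Proposition 2.1]{LW}}]\label{wp}
Assume {\rm(A1)--(A3)} and $L\in[0,+\infty)$. For every $u_0\in\Xm$ there is a unique weak solution.
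\end{proposition}

Taking $z=1$ in \eqref{eq} shows that $\overline u$ is conserved. Thus $\cS(t)u_0=u(t)$ defines a semigroup on $\Xm$. By \eqref{Poin} and \eqref{mean}--\eqref{energy}, every solution satisfies
\begin{equation}\label{basic}
\|\partial_tu\|_*=D,\qquad \|\bmu\|_{\cH^1}\leq C(1+D)\quad\text{for a.e. }t,\qquad \int_0^\infty D^2\dd t\leq C .
\end{equation}

\subsection{Statement of results}

Below, $\dist$ is the Hausdorff semidistance and $\dim_{\mathrm F}$ is the fractal (upper box-counting) dimension.

\begin{theorem}\label{global}
Assume {\rm(A1)--(A3)}, $L\in[0,+\infty)$ and $m\in[0,1)$. Then the semigroup $\cS(t)$ on $(\Xm,\mathbf d)$ has a connected global attractor $\cA$, which is bounded in $\cH^1$.
\end{theorem}

\begin{theorem}\label{exp}
Under the assumptions of Theorem \ref{global}, there is a compact set $\cE\subset\Xm$ that contains $\cA$, is bounded in $\cH^1$, and has the following properties for all $\nu\in(0,1)$ and $q\in(2,+\infty)$.
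\begin{itemize}
\item[\rm(i)] $\cS(t)\cE\subset\cE$ for all $t\geq0$.
\item[\rm(ii)] There are $M,\kappa>0$, depending also on $\nu$ and $q$, such that
\begin{align*}
\dist_{\cL^q}(\cS(t)\Xm,\cE)&\leq Me^{-\kappa t},&&t\geq0,\\
\dist_{\cH^{1-\nu}}(\cS(t)\Xm,\cE)&\leq M(1+t^{-1/2})e^{-\kappa t},&&t>0.
\end{align*}
\item[\rm(iii)] $\dim_{\mathrm F,\cH^{1-\nu}}(\cE)$ and $\dim_{\mathrm F,\cL^q}(\cE)$ are finite.
\end{itemize}
\end{theorem}

\begin{corollary}
The global attractor $\cA$ has finite fractal dimension in $\cH^{1-\nu}$ and in $\cL^q$.
\end{corollary}

\begin{theorem}\label{equil}
In addition to the assumptions of Theorem \ref{global}, let $F$ and $G$ be real analytic on $(-1,1)$. For every $u_0\in\Xm$ there are $u_\infty\in\Xm\cap\cH^1$ and $\lambda_\infty\in\mathbb R$ with
\begin{equation}\label{stat}
\bmu(u_\infty)=\lambda_\infty\ \text{ a.e. in }X,\qquad \overline u_\infty=\overline u_0,\qquad \|u_\infty\|_{\cL^\infty}<1,
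\end{equation}
such that $\cS(t)u_0\to u_\infty$ in $\cL^2$ as $t\to+\infty$. If $L>0$, then
\[
\lim_{t\to+\infty}\|\cS(t)u_0-u_\infty\|_{\cL^\infty}=0 .
\]
\end{theorem}

Problem \eqref{stat} does not involve $L$. Averaging its first equation over $\Omega$ and over $\Gamma$ gives the two formulas for the constant $\mu_\infty=\theta_\infty=\lambda_\infty$ in \cite[Theorem 2.3]{LW}.

\begin{remark}
In \cite{LW}, the $\cH^{1-\nu}$ estimate in (ii) is displayed for all $t\geq0$ with no singular factor. Some restriction near $t=0$ is unavoidable: for $u_0\in\Xm\setminus\cH^{1-\nu}$, the distance from $\cS(t)u_0$ to $\cE$ is infinite at $t=0$ and unbounded as $t\downarrow0$. Our estimate gives the displayed one on $[\tau,+\infty)$ for every $\tau>0$. It also gives it on $[0,+\infty)$ for data in $\cS(1)\Xm$, which contains the absorbing set used in the proof in \cite{LW}.
\end{remark}

\section{Existence of the Global Attractor for $L\in[0,+\infty)$}

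\begin{lemma}\label{diff}
There is $\Lambda\geq1$ such that any two weak solutions with data in $\Xm$ satisfy
\begin{equation}\label{key}
\sup_{0\leq t\leq1}\rho(u_1(t),u_2(t))^2+\int_0^1\|u_1-u_2\|^2\dd t\leq\Lambda^2\rho(u_1(0),u_2(0))^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=u_1-u_2$ and $\rho=\rho(u_1,u_2)$. The mean $\overline v$ is constant in time. Testing the difference of the equations \eqref{eq} with $\mathfrak S\bP v$ gives
\[
\frac12\ddt\rho^2+(g(u_1)-g(u_2),v)=(\bJ v,v)+|X|\,(\overline{\bmu}_1-\overline{\bmu}_2)\,\overline v .
\]
The second term on the left is at least $c_0\|v\|^2$. Since $\bJ$ is compact on $\cL^2$ and the embedding $\cL^2\subset(\cH^1_L)'$ is injective, Ehrling's lemma and $|\overline v|\leq2$ give
\[
(\bJ v,v)\leq\frac{c_0}2\|v\|^2+C\|v\|_{(\cH^1_L)'}^2\leq\frac{c_0}2\|v\|^2+C\rho^2 .
\]
Finally, $|\overline v|\leq\rho^2$ by \eqref{rho}, and $|\overline{\bmu}_i|\leq C(1+D_i)$ by \eqref{basic}. Hence
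\[
\ddt\rho^2+c_0\|v\|^2\leq C(1+D_1+D_2)\rho^2 .
\]
As $\int_0^1D_i\dd t\leq C$, Gronwall's lemma proves \eqref{key}.
\end{proof}

\begin{lemma}\label{reg}
Every weak solution with datum in $\Xm$ belongs to $H^1_{\mathrm{loc}}((0,+\infty);\cL^2)$ and satisfies
\begin{equation}\label{H1}
D(t)\leq C(1+t^{-1/2})\quad\text{for a.e. }t>0,\qquad \|u(t)\|_{\cH^1}\leq C(1+t^{-1/2})\quad\text{for all }t>0 .
\end{equation}
Moreover, $D(t)\to0$ as $t\to+\infty$ outside a null set.
\end{lemma}

\begin{proof}
Apply \eqref{key} to $u(s+h+\cdot)$ and $u(s+\cdot)$, which have the same mean. Divide by $h^2$ and let $h\downarrow0$. For all $s<t\leq s+1$ outside a fixed null set, we obtain
\[
D(t)\leq\Lambda D(s),\qquad \int_s^{s+1}\|\partial_tu\|^2\dd t'\leq\Lambda^2D(s)^2 .
\]
The second inequality gives the regularity in time. With $\tau=\min\{t,1\}$, the first gives
\[
\tau D(t)^2\leq\Lambda^2\int_{t-\tau}^tD(s)^2\dd s .
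\]
Together with \eqref{basic}, this proves both assertions about $D$.

Next, $u=b(\bmu+\bJ u)$, and $b$ is Lipschitz by \eqref{bLip}. Therefore $\|u\|_{\cH^1}\leq C(1+\|\bmu+\bJ u\|_{\cH^1})\leq C(1+D)$ for a.e.\ $t$. The resulting bound extends to all $t>0$ by weak lower semicontinuity.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{global}.}
The set $\Xm$ is closed, bounded and convex in $\cL^2$, so it is compact and connected for $\rho$. By Lemma \ref{diff}, each $\cS(t)$ is $\rho$-continuous. Thus the sets
\[
\cK_t:=\cS(t)\Xm,\qquad t\geq0,
\]
form a decreasing family of compact connected sets. Their intersection $\cA$ is nonempty, compact and connected, and $\dist_\rho(\cK_t,\cA)\to0$ as $t\to+\infty$.

Clearly $\cS(t)\cA\subset\cA$. Conversely, for $u\in\cA$ the compact sets $\cK_s\cap\cS(t)^{-1}\{u\}$, $s\geq0$, are nonempty and decreasing, so they have a common point. Hence $\cS(t)\cA=\cA$.

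By Lemma \ref{reg}, $\cK_1$ is bounded in $\cH^1$. By Lemma \ref{metrics}, the metrics $\rho$ and $\mathbf d$ are uniformly equivalent on $\cK_1$. So compactness, connectedness and attraction also hold for $\mathbf d$.
\hfill$\square$

\section{Existence of Exponential Attractors for $L\in[0,+\infty)$}

In this section, diameters and balls refer to $\rho$ unless stated otherwise.

\begin{lemma}\label{cover}
There is an integer $N$ with the following property. If $B\subset\Xm$ has diameter at most $r>0$, then $\cS(1)B$ is a union of at most $N$ sets of diameter at most $r/2$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n\in B$ satisfy $\rho(\cS(1)u_i,\cS(1)u_j)>r/4$ for $i\neq j$. It suffices to bound $n$ independently of $B$ and $r$, since the closed balls of radius $r/4$ around a maximal such family of points $\cS(1)u_i$ cover $\cS(1)B$.

Put $v_i(t)=\cS(t)u_i-\cS(t)u_1$. By \eqref{key}, applied from time $t$ to time $1$,
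\begin{equation}\label{apart}
\rho(v_i(t),v_j(t))>\frac r{4\Lambda}\qquad\text{for all $t\in[0,1]$ and }i\neq j .
\end{equation}
Again by \eqref{key},
\[
\int_0^1\sum_{i=1}^n\|v_i(t)\|^2\dd t\leq n\Lambda^2r^2 .
\]
Fix $t\in[0,1]$ at which the sum is at most $n\Lambda^2r^2$. Then $\|v_i(t)\|\leq2\Lambda r$ for at least half of the indices $i$. For these indices set
\[
z_i=r^{-1}\bP v_i(t)+r^{-2}\,\overline{v}_i .
\]
Mass conservation gives $|\overline v_i|\leq\rho(u_i,u_1)^2\leq r^2$, so $\|z_i\|\leq2\Lambda+|X|^{1/2}$. By \eqref{rho} and \eqref{apart},
\[
\rho(z_i,z_j)=r^{-1}\rho(v_i(t),v_j(t))>\frac1{4\Lambda}\qquad\text{for }i\neq j .
\]
The $z_i$ lie in a fixed ball of $\cL^2$, which is $\rho$-compact. Their number is therefore at most some $N_0$ independent of $B$ and $r$, and $n\leq N:=2N_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exp}.}
Let $r_0$ be the diameter of $\Xm$. By Lemma \ref{cover} and induction, $\cK_n$ is a union of at most $N^n$ sets of diameter at most $r_02^{-n}$. For $n\geq1$, let $Z_n\subset\cK_n$ consist of one point from each nonempty set in this union. Define
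\[
\cE=\cA\cup\bigcup_{j\geq1}\ \bigcup_{t\geq0}\cS(t)Z_j,\qquad
\mathcal C_n=\bigcup_{1\leq j\leq n}\ \bigcup_{0\leq t\leq n}\cS(t)Z_j .
\]
Then (i) holds, and $\cE\subset\cK_1$ is bounded in $\cH^1$. Since $\cS(t)Z_j\subset\cK_{t+j}$,
\begin{equation}\label{sandwich}
\cE\subset\cK_n\cup\mathcal C_n\qquad\text{for every }n\geq1 .
\end{equation}
By \eqref{basic} and \eqref{H1}, trajectories starting in $\cK_1$ are $\rho$-Lipschitz in time with a common constant. So $\mathcal C_n$ consists of at most $nN^n$ compact curves of length at most $Cn$.

A point that belongs to all the sets $\cK_n\cup\mathcal C_n$ lies either in every $\cK_n$ or in some $\mathcal C_n$. Hence $\cE=\bigcap_n(\cK_n\cup\mathcal C_n)$ is compact. By \eqref{sandwich}, $\cE$ is a union of at most $Cn^22^nN^n$ sets of diameter at most $r_02^{-n}$. Also, $\cK_t\subset\cK_n$ for $t\geq n$, and $Z_n\subset\cE$. Therefore
\[
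\dim_{\mathrm F,\rho}(\cE)\leq1+\log_2N,\qquad \dist_\rho(\cK_t,\cE)\leq2r_02^{-t}\quad\text{for }t\geq1 .
\]
On $\cK_1$, Lemma \ref{metrics} bounds the $\cH^{1-\nu}$ and $\cL^q$ distances by positive powers of $\rho$. This gives (iii), and (ii) for $t\geq1$. The same lemma shows that $\cE$ is compact for $\mathbf d$. For $t<1$, (ii) follows from $|u|\leq1$ and \eqref{H1}.
\hfill$\square$

\section{Convergence to a Single Equilibrium}

The first lemma is a gradient inequality in which $u$ may take values arbitrarily close to $\pm1$. The idea is to compare $u$ with a member of an analytic family with finitely many parameters.

\begin{lemma}\label{LS}
Let $F,G$ be real analytic on $(-1,1)$, and let $|m_0|\leq m$ and $e\in\mathbb R$. There are $\gamma\in(0,1/2]$ and $\eta,C>0$, depending also on $m_0$ and $e$, such that
\[
|E(u)-e|^{1-\gamma}\leq C\|\bP\bmu(u)\|
\]
for every admissible $u$ with $\overline u=m_0$ and $|E(u)-e|+\|\bP\bmu(u)\|\leq\eta$.
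\end{lemma}

\begin{proof}
\emph{Step 1: the family.} By Lemma \ref{kernel}, write $\bJ=\bJ_0+\bT$. Here $\bJ_0$ maps $\cL^2$ boundedly into a finite-dimensional space $\mathcal P\subset\cL^\infty$ containing the constants, and $\bT$ has norm at most $c_0/2$ on both $\cL^2$ and $\cL^\infty$. For $\xi\in\mathcal P$, the map $U\mapsto b(\bT U+\xi)$ is a contraction on $\cL^\infty$ by \eqref{bLip}. Its fixed point $U=U(\xi)$ is the unique solution in $\mathcal O:=\{\|U\|_{\cL^\infty}<1\}$ of
\begin{equation}\label{U}
g(U)-\bT U=\xi .
\end{equation}
The Cauchy estimates for $F,G$ on compact subintervals show that $g:\mathcal O\to\cL^\infty$ and $E:\mathcal O\to\mathbb R$ are analytic. The derivative $\partial_sg(U)-\bT$ is invertible on $\cL^\infty$ by \eqref{mono} and a Neumann series. By the analytic inverse function theorem, $U(\xi)$ depends analytically on $\xi$. Hence
\[
h(\xi,\lambda):=E(U(\xi))-\lambda\,(U(\xi)-m_0,1)
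\]
is an analytic function on the finite-dimensional space $\mathcal P\times\mathbb R$.

\emph{Step 2: comparison.} Let $u$ be admissible, with $\overline u=m_0$ and $\varepsilon:=\|\bP\bmu(u)\|\leq1$. Choose
\[
\lambda=\overline{\bmu(u)},\qquad \xi=\bJ_0u+\lambda,\qquad U=U(\xi).
\]
By \eqref{mean}, $(\xi,\lambda)$ lies in a compact set $Q$ that does not depend on $u$. We have $g(u)-\bT u=\xi+\bP\bmu(u)$. Subtracting \eqref{U} and testing with $u-U$ gives $\|u-U\|\leq2\varepsilon/c_0$. Furthermore,
\[
\bmu(u)-\lambda=\bP\bmu(u),\qquad \bmu(U)-\lambda=\bJ_0(u-U),
\]
and both have $\cL^2$ norm at most $C\varepsilon$. Since $\overline u=m_0$,
\[
\partial_\xi h=(\bmu(U)-\lambda,\,U'(\xi)\,\cdot\,),\qquad \partial_\lambda h=(u-U,1),\qquad
E(u)-h=E(u)-E(U)-\lambda(u-U,1).
\]
The derivative $U'$ is bounded on $Q$. To estimate $E(u)-h$, use \eqref{convex} for the pair $(u,U)$ and for the pair $(U,u)$:
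\[
(\bmu(U)-\lambda,u-U)-C\varepsilon^2\leq E(u)-h\leq(\bmu(u)-\lambda,u-U)+C\varepsilon^2 .
\]
We conclude that
\begin{equation}\label{compare}
|\nabla h(\xi,\lambda)|\leq C\varepsilon,\qquad |E(u)-h(\xi,\lambda)|\leq C\varepsilon^2 .
\end{equation}

\emph{Step 3: conclusion.} Cover the compact set $Q\cap\{h=e\}$ by finitely many open neighborhoods given by Lemma \ref{Loj}, on which also $|h-e|\leq1$. Let $\gamma$ be the smallest of their exponents. On the rest of $Q$, $|h-e|$ is bounded away from zero. Thus, if $\eta$ is small, \eqref{compare} forces $(\xi,\lambda)$ into one of these neighborhoods. Since $2(1-\gamma)\geq1$,
\[
|E(u)-e|^{1-\gamma}\leq|h-e|^{1-\gamma}+C\varepsilon^{2(1-\gamma)}\leq C|\nabla h|+C\varepsilon\leq C\varepsilon. \qedhere
\]
\end{proof}

The second lemma turns convergence in $\cL^1$ into uniform convergence.

\begin{lemma}\label{sup}
Let $L>0$. Let $u$ be a weak solution with datum in $\Xm$, and suppose that $\|u_\infty\|_{\cL^\infty}<1$ and that $\bmu(u_\infty)=\lambda_\infty$ is constant. There is $C>0$, depending also on $u_\infty$, such that for all $T\geq1$,
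\[
\sup_{T+1\leq t\leq T+2}\|u(t)-u_\infty\|_{\cL^\infty}\leq C\Big(\int_T^{T+2}\|u-u_\infty\|_{\cL^1}\dd t\Big)^{1/7}.
\]
\end{lemma}

\begin{proof}
Shift time so that the interval $(T,T+2)$ becomes $(0,2)$. Then $u\in H^1(0,2;\cL^2)$ by Lemma \ref{reg}. Put
\[
v=u-u_\infty,\qquad \sigma(x,s)=g(x,s)-g(x,u_\infty(x)),\qquad w=\sigma(x,u)=\bmu-\lambda_\infty+\bJ v\in L^2(0,2;\cH^1).
\]
As $g(u_\infty)$ is bounded, the condition $|\sigma(x,s)|\leq2$ confines $s$ to a fixed compact subinterval of $(-1,1)$. Hence there is $C_1$ such that
\begin{equation}\label{C1}
\partial_s\sigma\leq C_1\qquad\text{wherever }|\sigma|\leq2 .
\end{equation}
For a level $k\geq0$, define
\begin{gather*}
\zeta(t,r)=(\min\{r,t\}-k)^+,\qquad z=\zeta(t,w)\in[0,2],\qquad A(t)=\{x\in X:z(x,t)>0\},\\
\mathcal M(k)=\int_0^2|A(t)|\dd t,\qquad \cY(k)=\int_0^2\!\!\int_Xz=\int_k^\infty\mathcal M(k')\dd k' .
\end{gather*}
Taking the minimum with $t$ both bounds $z$ and makes it vanish at $t=0$. The constants below do not depend on $k$.

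\emph{Step 1: an energy estimate.} Let
\[
B(x,t,s)=\int_{u_\infty(x)}^s\zeta(t,\sigma(x,s'))\dd s',\qquad \mathcal B(t)=\int_XB(x,t,u(x,t)).
\]
The function $B$ is nonnegative, is Lipschitz in $(t,s)$, and vanishes for $t\leq k$. For $t>k$ it is $C^1$ in $(t,s)$, and $\partial_tB$ is the length of the interval $\{s'<s:\sigma(x,s')>t\}$. At $s=u$ this length is at most $2$, and it is zero outside $A(t)$. The chain rule therefore gives
\begin{equation}\label{chain}
\mathcal B'\leq(\partial_tu,z)+2|A| .
\end{equation}
At a point of $A(t)$, the value $\sigma(x,s')$ runs through $[k,k+z]\subset[0,2]$ as $s'$ goes from $u_\infty$ to $u$, and on this range $\zeta=\sigma-k$. By \eqref{C1},
\begin{equation}\label{lower}
\mathcal B(t)\geq\|z(t)\|^2/(2C_1).
\end{equation}

Since $L>0$, we may test \eqref{eq} with $z$:
\[
(\partial_tu,z)=-a_L(w,z)+a_L(\bJ v,z).
\]
The same nondecreasing $1$-Lipschitz function $\zeta(t,\cdot)$ acts on both components of $w$. Comparing the three integrands of $a_L$ pointwise gives $a_L(w,z)\geq a_L(z,z)$. As $z\leq2$, we have $a_L(z,z)\geq\|z\|_{\cH^1}^2-4|A|$. Next, $\bJ v$ is bounded in $\mathcal W^{1,\infty}$, and the trace maps $W^{1,1}(\Omega)$ boundedly into $L^1(\Gamma)$. Hence
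\[
|a_L(\bJ v,z)|\leq C\|z\|_{\mathcal W^{1,1}}\leq C|A|^{1/2}\|z\|_{\cH^1}.
\]
Inserting these bounds in \eqref{chain} gives $\mathcal B'+\frac12\|z\|_{\cH^1}^2\leq C|A|$. We integrate from $t=0$ and use \eqref{lower} to obtain
\begin{equation}\label{cacc}
\sup_{0\leq t\leq2}\|z\|^2+\int_0^2\|z\|_{\cH^1}^2\dd t\leq C\mathcal M(k).
\end{equation}

\emph{Step 2: a differential inequality in $k$.} By \eqref{cacc} and the embedding $\cH^1\subset\cL^4$,
\[
\int_0^2\!\!\int_Xz^3\leq\int_0^2\|z\|\,\|z\|_{\cL^4}^2\dd t\leq C\mathcal M^{3/2}.
\]
H\"older's inequality now gives, for a.e.\ $k$,
\[
\cY\leq C\mathcal M^{1/2}\mathcal M^{2/3}=C(-\cY')^{7/6}.
\]
Thus $(\cY^{1/7})'\leq-1/C$ as long as $\cY>0$, and $\cY$ vanishes at some level $k_*\leq C\cY(0)^{1/7}$. By \eqref{C1}, $\min\{w^+,2\}\leq C_1|v|$, so $\cY(0)\leq C_1\int_0^2\|v\|_{\cL^1}\dd t$.

The equality $\cY(k_*)=0$ means that $\min\{w,t\}\leq k_*$ a.e. If $k_*<1$, then $w\leq k_*$ a.e.\ on $X\times(1,2)$, and so $v\leq k_*/c_0$ there by \eqref{mono}. If $k_*\geq1$, then $v\leq2\leq2k_*$. The bound for $-v$ follows by applying the same argument to $-u$, with the potentials $F(-s)$ and $G(-s)$. Since $u$ is continuous in $\cL^2$, the estimate holds for every $t\in[1,2]$.
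\end{proof}

\noindent\textbf{Proof of Theorem \ref{equil}.}
Let $u(t)=\cS(t)u_0$. By \eqref{energy}, $E(u(t))$ decreases to a finite limit $e$. By Lemma \ref{reg} and \eqref{Poin}, $\|\bP\bmu\|\leq CD\to0$ outside a null set. Lemma \ref{LS} therefore gives $(E(u)-e)^{1-\gamma}\leq CD$ for a.e.\ sufficiently large $t$. For such $t$, as long as $E(u(t))>e$,
\[
-\ddt(E(u)-e)^\gamma=\gamma(E(u)-e)^{\gamma-1}D^2\geq\frac{\gamma}{C}D .
\]
If $E(u(t))$ reaches $e$ in finite time, then $D=0$ afterwards. In either case $\|\partial_tu\|_*=D$ is integrable on $(0,+\infty)$. Hence $u(t)$ converges for $\rho$ to some $u_\infty\in\cK_1$ with $\overline u_\infty=\overline u_0$. By Lemma \ref{metrics}, it also converges in $\cL^2$.

Choose $t_n\to+\infty$ such that $u(t_n)$ is admissible and $\bP\bmu(t_n)\to0$ in $\cL^2$. By \eqref{mean}, we may assume that $\overline{\bmu}(t_n)$ converges to some $\lambda_\infty$. Passing to the limit in $u=b(\bmu+\bJ u)$ gives $u_\infty=b(\lambda_\infty+\bJ u_\infty)$. Since $\bJ u_\infty\in\cL^\infty$, this proves \eqref{stat}. If $L>0$, Lemma \ref{sup} yields $u(t)\to u_\infty$ in $\cL^\infty$.
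\hfill$\square$

\appendix
\section{Useful tools}

\begin{lemma}\label{kernel}
Assume {\rm(A1)}. The operator $\bJ$ is bounded from $\cL^p$ to $\mathcal W^{1,p}$ for $p\in\{2,\infty\}$, and it is self-adjoint and compact on $\cL^2$. For every $\varepsilon>0$ there are a finite-dimensional space $\mathcal P\subset\cL^\infty$ containing the constants and a bounded linear map $\bJ_0:\cL^2\to\mathcal P$ such that $\bJ-\bJ_0$ has norm at most $\varepsilon$ on $\cL^2$ and on $\cL^\infty$.
\end{lemma}

\begin{proof}
Let $B\subset\mathbb R^d$ be an open ball containing $\overline\Omega-\overline\Omega$. For $j,k\in C^\infty(\overline B)$ and $x\in\overline\Omega$, we have
\[
\int_\Omega|j(\pm(x-y))|\dd y\leq\|j\|_{L^1(B)},\qquad
\int_\Gamma|k(\pm(x-y))|\dd S_y\leq C\|k\|_{W^{1,1}(B)},
\]
the second bound being the trace theorem. By Schur's test, the operator $z\mapsto(j\ast z_\Omega,k\circledast z_\Gamma)$ has norm at most $C(\|j\|_{L^1(B)}+\|k\|_{W^{1,1}(B)})$ on $\cL^2$ and on $\cL^\infty$. By density, this holds for all $j\in L^1(B)$ and $k\in W^{1,1}(B)$.

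Applying this to $(J,K)$ and to $(\partial_iJ,\partial_iK)$ gives the boundedness into $\mathcal W^{1,p}$, and hence the compactness. Self-adjointness holds because the kernels are even. Finally, approximate $J$ in $L^1(B)$ and $K$ in $W^{1,1}(B)$ by polynomials, of degree at most $n$, say. Let $\bJ_0$ be the operator with these kernels, and let $\mathcal P$ consist of the pairs of polynomials of degree at most $n$, restricted to $\Omega$ and $\Gamma$.
\end{proof}

\begin{lemma}\label{metrics}
Let $\cK\subset\Xm$ be bounded in $\cH^1$, and let $\nu\in(0,1)$ and $q\in(2,+\infty)$. For $u_1,u_2\in\cK$, write $v=u_1-u_2$ and $\rho=\rho(u_1,u_2)$. Then, with $C$ depending also on $\cK$, $\nu$ and $q$,
\[
\|v\|\leq C\rho^{1/10},\qquad \|v\|_{\cH^{1-\nu}}\leq C\rho^{\nu/10},\qquad \|v\|_{\cL^q}\leq C\rho^{1/(5q)} .
\]
Moreover, $\rho$ and $\mathbf d$ are uniformly equivalent on $\cK$.
\end{lemma}

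\begin{proof}
Let $\widetilde v\in H^1(\Omega)$ be an extension of $v_\Gamma$ with $\|\widetilde v\|_{H^1(\Omega)}\leq C$. For $\varepsilon\in(0,1]$, put
\[
\omega(x)=\big(1-\varepsilon^{-1}\dist(x,\Gamma)\big)^+,\qquad
z=\big(v_\Omega+\omega(\widetilde v-v_\Omega),\ v_\Gamma\big)\in\cH^1_L .
\]
Then $\|z\|_{\cH^1}\leq C/\varepsilon$. The support of $\omega$ has measure at most $C\varepsilon$ and $H^1(\Omega)\subset L^4(\Omega)$, so $\|v-z\|\leq C\varepsilon^{1/4}$. Therefore
\[
\|v\|^2=(v,v-z)+(v,z)\leq C\big(\varepsilon^{1/4}+\rho/\varepsilon\big).
\]
For $0<\rho\leq1$, the choice $\varepsilon=\rho^{4/5}$ proves the first bound; otherwise it is trivial. The other two bounds follow by interpolation with $\cH^1$ and $\cL^\infty$.

Conversely, $\rho\leq C\|v\|^{1/2}\leq C\mathbf d(u_1,u_2)^{1/2}$. Since $\widehat\beta$ and $\widehat\beta_\Gamma$ are uniformly continuous on $[-1,1]$, we also have $\mathbf d(u_1,u_2)\leq\delta+C_\delta\|v\|$ for every $\delta>0$. This proves the last assertion.
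\end{proof}

\begin{lemma}[{\L}ojasiewicz \cite{Lo}]\label{Loj}
Let $h$ be real analytic near $y_0\in\mathbb R^n$. There are $\gamma\in(0,1/2]$ and $C>0$ such that $|h(y)-h(y_0)|^{1-\gamma}\leq C|\nabla h(y)|$ for all $y$ in a neighborhood of $y_0$.
\end{lemma}

\end{document}
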